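\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\st}{\textup{st}}
\newcommand{\fst}{\forall^{\st}}
\newcommand{\est}{\exists^{\st}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\sys{P}}
\newcommand{\QQ}{\sys{Q}}
\newcommand{\CC}{\sys{C}}
\newcommand{\EPA}{\sys{E-PA}^{\omega*}}
\newcommand{\QFAC}{\sys{QF-AC}}
\newcommand{\HAC}{\sys{HAC}_{\sys{int}}}
\newcommand{\STP}{\sys{STP}}
\newcommand{\HBU}{\sys{HBU}}
\newcommand{\WKL}{\sys{WKL}}
\newcommand{\DC}{\sys{DC}}
\newcommand{\DCE}{\sys{DC}_{\sys{ext}}}
\newcommand{\SAT}{\sys{SAT}}
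\newcommand{\BR}{\sys{BR}}
\newcommand{\FB}{\sys{FB}}
\newcommand{\EST}{\sys{E}^{\st}}
\newcommand{\TR}{\Pi^0_1\sys{-TRANS}}
\newcommand{\MU}{\sys{MU}}
\newcommand{\Ct}{\sys{Ct}}
\newcommand{\Full}{\mathcal{S}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{How much of Nonstandard Analysis is effective?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders extracts computational content from proofs in a fragment $\PP$ of internal set theory that has no Transfer and only a weak form of Standard Part. We extend this extraction theorem to a system containing Standard Part for arbitrary external sets of numbers, external dependent choice, countable saturation, and standard extensionality in all types. For inputs of type one the witnesses are computable, whatever internal axioms are assumed, and the system is conservative over Peano arithmetic in all finite types. If only nonstandard compactness and standard extensionality are added to $\PP$, the witnesses are terms of G\"odel's $\sys{T}$, and no special fan functional is needed. The restriction to sets of numbers is sharp: we show that Standard Part for sets of functions already implies Transfer for $\Pi^0_1$-formulas. Finally, we characterise the extensional theories of the standard world that preserve effectiveness, and we show that the full classical theory can be handled with Feferman's operator $\mu_1$.
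\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Our aim is to determine how much of the axiom \emph{Standard Part} may be used in Nonstandard Analysis before computational content is lost. The following observation of Wattenberg expresses the received view.
\begin{quote}
\emph{Despite an essential nonconstructive kernel, many nonstandard arguments are constructive until the final step, a step that frequently involves the standard part map.} (\cite[p.~303]{Wat}, as quoted in \cite{SanC})
\end{quote}
Sanders \cite{San} made the positive half of this view precise. He works in the fragment $\PP$ of Nelson's internal set theory \cite{Nel} due to van den Berg, Briseid, and Safarik \cite{BBS}. His template $\mathfrak{CI}$ brings a nonstandard theorem into the \emph{normal form}
\begin{equation}\label{nf}
(\fst x)(\est y)\varphi(x,y,a)\qquad(\varphi\text{ internal}),
\end{equation}
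and then applies the term extraction theorem \cite[Cor.~2.5]{San}, which rests on \cite{BBS}. If $\PP$ and a set $\Delta$ of internal axioms prove \eqref{nf}, that theorem gives a term $t$ of G\"odel's $\sys{T}$ such that $\EPA+\Delta$ proves $(\forall x)(\exists y\in t(x))\varphi(x,y,a)$. Here $\EPA$ is Peano arithmetic in all finite types.

Three common principles fall outside this theorem.

First of all, there is the nonstandard compactness of Cantor space, $\STP$. The terms extracted in \cite[\S4.3.2]{San} from proofs using $\STP$ take a \emph{special fan functional} as an oracle, and Normann and Sanders \cite{NS} showed that no type two functional computes one. The oracle can be removed by reinterpreting the whole extracted statement in the continuous functionals (cf.\ \cite{SanC}). However, this changes the meaning of $\varphi$, and is impossible if $\Delta$ provides a discontinuous function.

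Secondly, there are countable choice for external formulas and countable saturation. These were interpreted by Escard\'o and Oliva \cite{EO} and by van den Berg, Briseid, and Safarik \cite{BBS2}. The verifying system there includes bar recursion, which is false in the full set-theoretic type structure.

Thirdly, there is standard extensionality $\EST$. It is excluded from $\PP$ because term extraction for inputs of arbitrary type fails in its presence; see \cite[\S2.1]{BS} and \cite[\S4.1.3]{San}.

\subsection{Aim and results}\label{aim}
We show that all these principles can be added at once, with $\varphi$ and $\Delta$ unrestricted and unchanged. Their precise statements are in Section~\ref{princ}. Throughout, `term' means closed term of G\"odel's $\sys{T}$, and $\Delta$ is any set of internal sentences.

\begin{defi}\label{eff}
Terms $r,t$ \emph{realise} \eqref{nf} over $\Delta$ if
\[
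\EPA+\Delta\vdash(\forall x,a,n^0)\big[r(x,n)=0\to(\exists y\in t(x,n))\varphi(x,y,a)\big].
\]
For $x$ of type one, $r$ is \emph{total} if for every $x\in\N^\N$ there is $n\in\N$ with $r(x,n)=0$. An extension $U$ of $\PP$ is \emph{effective} if, for every $\Delta$, every normal form with $x$ of type one that is provable in $U+\Delta$ is realised over $\Delta$ with $r$ total.
\end{defi}

Thus, in an effective theory, one terminating search computes a finite list that contains a witness. Tuples of numbers, reals, sequences of reals, and moduli of uniform continuity are all inputs of type one. The types of $y$ and $a$ are arbitrary.

Let $\QQ$ be $\PP$ together with the relativisation $A^{\st}$ of \emph{every} sentence $A$ true in the Kleene--Kreisel continuous functionals. Our main result is as follows.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}[\upshape(a)]
\item The system $\QQ$ proves $\EST$, $\STP$, external dependent choice $\DCE$ in all types, Standard Part for all external sets of numbers, and countable saturation.
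\item A normal form with $x$ of type one is provable in $\QQ+\Delta$ if and only if it is realised over $\Delta$ by terms $r,t$ with $r$ total. In particular, $\QQ$ is effective.
\item The system $\QQ+\Delta$ is conservative over $\EPA+\Delta$ for all internal sentences.
\item If $\PP+\STP+\EST+\Delta$ proves \eqref{nf} with $x$ of type one, then there is a term $t$ such that $\EPA+\Delta\vdash(\forall x)(\exists y\in t(x))\varphi(x,y,a)$.
\end{enumerate}
\end{thm}

By (b), $\QQ$ proves every normal form with type one input that \emph{any} effective theory proves. The result fails for unrestricted inputs of type two, but extends to continuous ones (Remark~\ref{two}).

\begin{exa}
Let $\theta(a)$ be an internal condition on sequences of reals. Suppose we prove that every $a$ satisfying $\theta$ is Cauchy relative to `st', using standard parts of reals, countable saturation, and any true internal axioms. Idealisation yields
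\[
(\fst k,g^1)(\est M)(\forall a)\big[\theta(a)\to(\exists N\le M)(\forall i,j\in[N,N+g(N)])(|a_i-a_j|<2^{-k})\big].
\]
By Theorem~\ref{main}, these sequences have a common computable rate of metastability.
\end{exa}

One would like to have Theorem~\ref{main} for Standard Part in all types. Our second result shows that this is false at the very next type.

\begin{thm}\label{sharp}
Over $\PP$, each of the following implies $\TR$: Standard Part for internal sets of type one objects; saturation indexed by type one objects; and $(\exists^2)^{\st}$. An extension of $\PP+\TR$ is neither effective nor conservative over $\EPA$.
\end{thm}

The two theorems lead to an exact criterion for $\PP+\EST+\Gamma^{\st}$ to be effective, or conservative, where $\Gamma$ is any set of internal sentences (Theorem~\ref{crit}). If $\Gamma$ is the theory of the full type structure, effectiveness fails, but terms in Feferman's $\mu_1$ still provide witnesses (Theorem~\ref{classical}).

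\subsection{Methodology}
The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item Term extraction turns an axiom $A^{\st}$ into a higher type oracle. The extracted term needs this oracle to pass only \emph{one decidable test}, which depends on the input.
\item If a continuous functional passes the test, then so does a finitary one. Finitary functionals are enumerated by a term, so they are available whatever $\Delta$ says. Hence we can search for a substitute oracle.
\item The principles $\STP$ and $\DCE$ involve nonstandard parameters, but they follow in $\PP$ from sentences that mention the standard world only.
\end{enumerate}
Step (2) uses the density theorem of Kleene and Kreisel \cite{Kre}, in a version that we derive from Grilliot's trick \cite{Gri}; the finitary approximations are classical (see \cite{LN}). A link between continuous and hyperfinitary functionals is due to Normann \cite{Nor}. The recursion in step (3) is a truncated form of the Herbrand bar recursion of \cite{EO}. Sanders \cite{SanGH} uses a truncation in a similar way for the Gandy--Hyland functional.

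For Theorem~\ref{sharp}, the closest earlier work is \cite{SanG}, where Transfer is derived from discontinuous functionals with the help of standard extensionality. We need no such hypothesis. Our argument adapts Escard\'o's search over the generic convergent sequence \cite{Esc}.

\section{Background}
In this section, we fix notation and state the known results that we use.

\subsection{The system $\PP$}
The system $\EPA$ has a type $\sigma^*$ of finite sequences for each type $\sigma$. We write $|s|$ for the length of $s$, $s*y$ for $s$ followed by $y$, $\hat s$ for $s$ followed by infinitely many zero objects, and $\overline\alpha n$ for $\langle\alpha(0),\dots,\alpha(n-1)\rangle$. Equality above type $0$ abbreviates its extensional definition, so every quantifier-free formula has a characteristic term. Bounded quantifiers over numbers, or over the entries of a finite sequence, are absorbed into such terms. Every tuple of types is a term-definable retract of a \emph{pure} type $0,1,2,\dots$, where $j+1$ is $j\to0$ (see \cite[\S1.8]{Tro}). We therefore treat tuples as single variables.

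A formula is \emph{internal} if it does not contain the predicate `st'. The system $\PP$ adds to $\EPA$ the following axioms: `st' respects equality, holds of all terms, and is closed under application; induction over the standard numbers holds for all formulas; and, for internal $\varphi$ with arbitrary parameters,
\begin{gather}
(\fst w^{\sigma^*})(\exists y)(\forall z\in w)\varphi(z,y)\to(\exists y)(\fst z^\sigma)\varphi(z,y),\tag{\sys{I}}\\
(\fst x)(\est y)\varphi(x,y)\to(\est F)(\fst x)(\exists y\in F(x))\varphi(x,y).\tag{$\HAC$}
\end{gather}
Numbers below a standard number, and entries of a standard finite sequence, are standard \cite[\S2]{BBS}.

\begin{fact}[{\cite[Theorem 7.7]{BBS}, \cite[\S5]{BBS2}, \cite[Cor.~2.5]{San}}]\label{bbs}
Every formula is equivalent in $\PP$ to a normal form. If $\PP+\Delta$ proves \eqref{nf}, with $x$ of any type, then a term $t$ can be extracted such that $\EPA+\Delta\vdash(\forall x,a)(\exists y\in t(x))\varphi(x,y,a)$.
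\end{fact}

For internal $A$, the formula $A^{\st}$ arises by unfolding equalities and restricting all quantifiers to standard objects. The schema $\sys{E}$ is $(\forall F,x,y)(x=y\to Fx=Fy)$ in all types. The schema $\QFAC$ is $(\forall u)(\exists v)\psi(u,v)\to(\exists V)(\forall u)\psi(u,Vu)$ for quantifier-free $\psi$ in all types, and $\QFAC^{1,0}$ is the case $u^1,v^0$. For a set $\Gamma$ of internal sentences, put
\[
\PP[\Gamma]:=\PP+\EST+\{A^{\st}:A\in\Gamma\}.
\]
The following lemma is routine; the normal form in (a) goes back to \cite{Kre}.

\begin{lem}\label{rel}
Let $A$ be an internal sentence.
\begin{enumerate}[\upshape(a)]
\item There is a quantifier-free $\psi$ such that $\EPA+\QFAC$ proves $A\leftrightarrow(\exists V)(\forall u)\psi(u,V)$ and $\PP$ proves $A^{\st}\leftrightarrow(\est V)(\fst u)\psi(u,V)$.
\item If $\EPA+\QFAC+\Gamma\vdash A$, then $\PP[\Gamma]\vdash A^{\st}$.
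\end{enumerate}
\end{lem}
\begin{proof}
The system $\PP$ proves $\QFAC^{\st}$: apply $\HAC$ and select the first entry of the resulting list that satisfies the quantifier-free matrix.

For (a), use induction on the prefix of a prenex form of $A$. An existential quantifier is merged with $V$. For a universal quantifier, two uses of $\QFAC$ give
\begin{align*}
(\forall z)(\exists V)(\forall u)\psi(z,u,V)&\leftrightarrow(\forall z,U)(\exists V)\psi(z,UV,V)\\
&\leftrightarrow(\exists W)(\forall z,U)\psi(z,U(WzU),WzU).
\end{align*}
The same steps are valid relative to `st'. For (b), the standard objects are closed under terms and satisfy their defining equations. They satisfy induction by the axioms of $\PP$, extensionality by $\EST$, and $\QFAC$ by the above.
\end{proof}

\subsection{Some principles}\label{princ}
In the following schemas, $\Phi$ is any formula, with possibly nonstandard parameters.
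\begin{gather}
(\est Z^{\sigma\to0})(\fst z^\sigma)\big(Z(z)=0\leftrightarrow\Phi(z)\big),\tag{$\sys{S}^\sigma$}\\
(\fst z^\sigma)(\exists y)\Phi(z,y)\to(\exists F)(\fst z^\sigma)\Phi(z,Fz),\tag{$\SAT^\sigma$}\\
(\fst s^{\sigma^*})(\est y^\sigma)\Phi(s,y)\to(\est\alpha^{0\to\sigma})(\fst n)\Phi(\overline\alpha n,\alpha(n)).\tag{$\DCE$}
\end{gather}
Thus $\sys{S}^\sigma$ is Standard Part at type $\sigma$, and $\SAT^0$ is countable saturation. We write $\DC$ for the internal schema obtained from $\DCE$ by omitting `st'. Two special cases of Standard Part are
\begin{gather}
(\forall\alpha\le_11)(\est\beta\le_11)(\fst n)(\alpha(n)=\beta(n)),\tag{$\STP$}\\
(\forall Y^2)(\est Z^2)(\fst f^1)\big(Z(f)=0\leftrightarrow Y(f)=0\big).\tag{$\STP_2$}
\end{gather}
We also need
\begin{gather}
(\fst f^1)\big[(\fst n)(f(n)\ne0)\to(\forall n)(f(n)\ne0)\big],\tag{$\TR$}\\
(\exists E^2)(\forall f^1)\big[E(f)=0\leftrightarrow(\exists n)(f(n)=0)\big].\tag{$\exists^2$}
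\end{gather}
The formula $\MU(\mu)$ states that $f(\mu(f))=0$ for every $f^1$ that has a zero.

Finally, put $f^\circ(n):=\min(f(n),1)$. Let $\cov(G^2,w^{1^*})$ state that every binary sequence $\alpha$ satisfies $\overline\alpha G(f)=\overline{f^\circ}G(f)$ for some $f\in w$. Only strings of length $\max_{f\in w}G(f)$ need to be checked, so $\cov$ is quantifier-free. The Heine--Borel principle $\HBU$ is $(\forall G)(\exists w)\cov(G,w)$.

\subsection{The continuous functionals}\label{ct}
We write $\Full$ for the full type structure and $\Ct$ for the Kleene--Kreisel continuous functionals. In $\Ct$, type one is all of $\N^\N$, and type two consists of the continuous maps $\N^\N\to\N$. Put
\[
\CC:=\EPA+\QFAC+\neg(\exists^2).
\]
Spector's schema $\BR$ asserts, in all types, that there is a functional which sends $Y,G,H$ to a solution $B$ of
\[
B(s)=G(s)\ \text{ if }Y(\hat s)<|s|,\qquad B(s)=H(s,\lambda y.B(s*y))\ \text{ otherwise}.
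\]

\begin{fact}[{\cite{Kre}, \cite{Sca}, \cite[\S\S2.6, 2.9]{Tro}}]\label{model}
The structure $\Ct$ satisfies $\CC+\BR$.
\end{fact}

It also satisfies $\HBU$, since Cantor space is compact.

Any two $\omega$-models of $\EPA$ are connected by the usual \emph{logical relation} $\sim$. It is equality at type $0$, it is defined entrywise on finite sequences of equal length, and $F\sim G$ means that $Fz\sim Gz'$ whenever $z\sim z'$. By induction on terms, the two values of each term are related. Hence, for a term $r$, the number $r(x,n)$ is the same in $\Ct$ and in $\Full$ if $x$ is of type one, or continuous of type two. For $x$ of type one, it is computable from $x$ and $n$.

\section{Main results I: extraction in the presence of Standard Part}
In this section, we carry out the three steps above and prove Theorem~\ref{main}.

\subsection{Density}
We need a dense sequence that is given by a term, so that it makes sense in $\EPA+\Delta$ as well as in $\CC$. We start with Grilliot's trick.

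\begin{lem}[$\CC$]\label{gri}
Suppose that $Z^{1\to\sigma}$ satisfies $Z(\alpha)=z$ whenever $\alpha$ has no zero. For every $F^{\sigma\to0}$ there is an $\alpha$ with a zero such that $F(Z(\alpha))=F(z)$.
\end{lem}
\begin{proof}
Otherwise $\alpha$ has a zero exactly when $F(Z(\alpha))\ne F(z)$, which gives $(\exists^2)$.
\end{proof}

Let $\cut(\alpha,k)$ be the least $i\le k$ with $i=k$ or $\alpha(i)=0$. It equals $k$ if $\alpha$ has no zero, and $\min(n,k)$ if $n$ is the least zero of $\alpha$.

\begin{lem}\label{dense}
For every type $\sigma$ there is a term $d^{0\to\sigma}$ such that
\[
\CC\vdash(\forall F^{\sigma\to0},z^\sigma)(\exists n)\big(F(d(n))=F(z)\big).
\]
\end{lem}
\begin{proof}
The statement passes to term-definable retracts, so let $\sigma$ be a pure type $j$. Define
\[
\Pi_0(\alpha,k):=\cut(\alpha,k),\qquad\Pi_{j+1}(\alpha,G):=\lambda z.\cut\big(\alpha,G(\Pi_j(\alpha,z))\big).
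\]
If $\alpha$ has no zero, then $\Pi_j(\alpha,z)=z$, by induction on $j$ and extensionality. Next, put $c_0(n):=n+1$, $\enc_0(n,k):=\min(n,k)$, $\dec_0(n,b):=b$, and
\begin{align*}
c_{j+1}(n)&:=(n+1)^{c_j(n)},\\
\enc_{j+1}(n,G)&:=\textstyle\sum_{i<c_j(n)}\min\big(n,G(\dec_j(n,i))\big)\,(n+1)^i,\\
\dec_{j+1}(n,b)&:=\lambda z.\big(\lfloor b/(n+1)^{\enc_j(n,z)}\rfloor\bmod(n+1)\big).
\end{align*}
Then $\enc_j(n,z)<c_j(n)$. Reading off a digit in base $n+1$, we get
\[
\dec_{j+1}(n,\enc_{j+1}(n,G))(z)=\min\big(n,G(\dec_j(n,\enc_j(n,z)))\big).
\]
By induction on $j$, it follows that $\Pi_j(\alpha,z)=\dec_j(n,\enc_j(n,z))$ when $n$ is the least zero of $\alpha$. Put $d(\langle n,b\rangle):=\dec_j(n,b)$, and apply Lemma~\ref{gri} to $Z(\alpha):=\Pi_j(\alpha,z)$.
\end{proof}

\subsection{The extraction theorem}
In this section, $x$ may have any type. First of all, we isolate the test that the oracle has to pass.

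\begin{lem}\label{test}
Let $A$ be an internal sentence. If $\PP+A^{\st}+\Delta$ proves \eqref{nf}, then terms $\rho,s$ can be extracted such that
\begin{align}
\EPA+\Delta&\vdash\rho(x,V)=0\to(\exists y\in s(x,V))\varphi(x,y,a),\label{t1}\\
\EPA+\QFAC+A&\vdash(\forall x)(\exists V)(\rho(x,V)=0).\label{t2}
\end{align}
\end{lem}
\begin{proof}
Take $\psi$ from Lemma~\ref{rel}(a). Then $\PP+\Delta$ proves
\[
(\fst x,V)(\est u,y)\big[\psi(u,V)\to\varphi(x,y,a)\big].
\]
Indeed, either some standard $u$ refutes $\psi(u,V)$, or $A^{\st}$ holds and \eqref{nf} provides $y$. Fact~\ref{bbs} yields terms $s',s$ such that $\EPA+\Delta$ proves
\[
(\exists u\in s'(x,V))(\exists y\in s(x,V))\big[\psi(u,V)\to\varphi(x,y,a)\big].
\]
Since $\psi$ is quantifier-free, there is a term $\rho$ such that $\rho(x,V)=0$ is equivalent to $(\forall u\in s'(x,V))\psi(u,V)$. This gives \eqref{t1}. Any $V$ with $(\forall u)\psi(u,V)$ witnesses \eqref{t2}.
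\end{proof}

Secondly, we replace the oracle by a search. The correctness of the output and the termination of the search are proved in two different theories, which may contradict each other.

\begin{thm}\label{extract}
For every set $\Gamma$ of internal sentences, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The system $\PP[\Gamma]+\neg(\exists^2)^{\st}+\Delta$ proves \eqref{nf}.
\item There are terms $r,t$ realising \eqref{nf} over $\Delta$ such that $\CC+\Gamma$ proves the sentence $(\forall x)(\exists n)(r(x,n)=0)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). Let $A$ be the conjunction of $\neg(\exists^2)$ and the finitely many sentences of $\sys{E}$ and $\Gamma$ whose relativisations are used. Take $\rho,s$ from Lemma~\ref{test}, take $d$ from Lemma~\ref{dense} for the type of $V$, and define
\[
r(x,n):=\rho(x,d(n)),\qquad t(x,n):=s(x,d(n)).
\]
These terms realise \eqref{nf} by \eqref{t1}. The system $\CC+\Gamma$ proves $A$, so by \eqref{t2} it proves that for each $x$ there is $V$ with $\rho(x,V)=0$. Lemma~\ref{dense}, applied to $\lambda V.\rho(x,V)$, gives $n$ with $r(x,n)=0$.

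Assume (ii). By Lemma~\ref{rel}(b), the system in (i) proves $(\fst x)(\est n)(r(x,n)=0)$. For such $x,n$, the entries of $t(x,n)$ are standard, and one of them satisfies $\varphi$.
\end{proof}

\subsection{Compactness and dependent choice}
In this section, we derive $\STP$ and $\DCE$ from sentences of the form $A^{\st}$. The case of $\STP$ is known \cite[\S4.2.1]{San}, and we recall the proof.

\begin{lem}\label{stp}
The system $\PP$ proves $\STP\leftrightarrow\HBU^{\st}$.
\end{lem}
\begin{proof}
Assume $\STP$ and let $G$ be standard. Every binary $\alpha$ satisfies $\overline\alpha G(f)=\overline{f^\circ}G(f)$ for some standard $f$, and the contraposition of $\sys{I}$ yields a standard $w$ with $\cov(G,w)$. Conversely, let $\alpha$ refute $\STP$. Then $(\fst f)(\est n)(\overline\alpha n\ne\overline{f^\circ}n)$. Applying $\HAC$ and taking maxima, we get a standard $G$ with $\overline\alpha G(f)\ne\overline{f^\circ}G(f)$ for all standard $f$. No standard $w$ satisfies $\cov(G,w)$.
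\end{proof}

For dependent choice, fix types $\sigma,\tau$ and consider functionals
\[
Y:(0\to\sigma)\to0,\qquad q:(0\to\sigma)\to\tau^*,\qquad\varepsilon:\sigma^*\to(\sigma\to\tau^*)\to\sigma^*.
\]
We study the following equations for $B:\sigma^*\to\tau^*$ and $H:\sigma^*\to0$. Here $L_s$ abbreviates $\varepsilon(s,\lambda y.B(s*y))$, and $\bigcup$ denotes concatenation.
\begin{equation}\label{bar}
\begin{aligned}
B(s)&=q(\hat s),&H(s)&=|s|&&\text{if }Y(\hat s)<|s|,\\
B(s)&=\textstyle\bigcup_{y\in L_s}B(s*y),\ &H(s)&=\textstyle\max\big(|s|,\max_{y\in L_s}H(s*y)\big)&&\text{otherwise.}
\end{aligned}
\end{equation}
Thus $H(\langle\rangle)$ is the height of the finitely branching tree given by the lists $L_s$.

If $Y$ is replaced by $Y_k:=\lambda\beta.\min(Y(\beta),k)$, then the first case applies whenever $|s|>k$. By recursion and induction on $k+1-|s|$, the equations then have a unique solution $B_k,H_k$, provably in $\EPA$. This solution is given by terms applied to $k,Y,q,\varepsilon$. Our \emph{finite bar} schema is
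\begin{equation}\tag{$\FB$}
(\forall Y,q,\varepsilon)(\exists k)\big(H_k(\langle\rangle)<k\big).
\end{equation}

\begin{lem}\label{fb}
The system $\CC+\BR$ proves $\FB$.
\end{lem}
\begin{proof}
Fix $q,\varepsilon$. Two uses of $\BR$ solve \eqref{bar} uniformly in $Y$. Let $h$ be the functional that sends $Y$ to the resulting $H(\langle\rangle)$. By uniqueness, $h(Y_k)=H_k(\langle\rangle)$. Now fix $Y$, put $m:=h(Y)+1$, and define
\[
Z(\alpha):=\lambda\beta.\min\big(Y(\beta),\,m+\cut(\alpha,Y(\beta))\big).
\]
Then $Z(\alpha)=Y$ if $\alpha$ has no zero, and $Z(\alpha)=Y_{m+n}$ if $n$ is its least zero. By Lemma~\ref{gri}, there is $k\ge m$ with $h(Y_k)=h(Y)<k$.
\end{proof}

\begin{thm}\label{dc}
The system $\PP+\FB^{\st}$ proves $\DCE$.
\end{thm}
\begin{proof}
By Fact~\ref{bbs} applied to $\neg\Phi$, the formula $\Phi(s,y)$ is equivalent to one of the form $(\est v)(\fst u)\varphi$ with $\varphi$ internal. We may choose the pair $(y,v)$ at each stage and project to first components afterwards. So we may assume that $\Phi(s,y)$ is $(\fst u^\tau)\varphi(s,y,u)$. Suppose that the antecedent of $\DCE$ holds and its consequent fails.

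For standard $p^{\sigma\to\tau^*}$ and $y$, the entries of $p(y)$ are standard. Hence the antecedent gives $(\fst s,p)(\est y)(\forall u\in p(y))\varphi(s,y,u)$. By $\HAC$, there is a standard $\varepsilon$ with
\begin{equation}\label{eps}
(\fst s,p)(\exists y\in\varepsilon(s,p))(\forall u\in p(y))\,\varphi(s,y,u).
\end{equation}
Applying $\HAC$ to the negated consequent, we get standard $Y,q$ with
\begin{equation}\label{yq}
(\fst\alpha)(\exists i\le Y(\alpha))(\exists u\in q(\alpha))\,\neg\varphi(\overline\alpha i,\alpha(i),u).
\end{equation}
By $\FB^{\st}$, there is a standard $k$ with $H_k(\langle\rangle)<k$. The functionals $B_k$ and $H_k$ are standard. Call $s$ \emph{good} if it is standard, $H_k(s)<k$, and
\begin{equation}\label{good}
(\forall i<|s|)(\forall u\in B_k(s))\,\varphi(\overline si,s(i),u).
\end{equation}
The empty sequence is good. We claim that every good $s$ has a good extension $s*y$.

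If $Y(\hat s)<|s|$, then $B_k(s)=q(\hat s)$, and \eqref{good} contradicts \eqref{yq} for $\alpha=\hat s$. Hence $Y(\hat s)\ge|s|$. As $|s|\le H_k(s)<k$, also $Y_k(\hat s)\ge|s|$, so the second case of \eqref{bar} applies. Use \eqref{eps} with the standard functional $p:=\lambda y.B_k(s*y)$. We obtain $y\in L_s$, necessarily standard, such that
\[
(\forall u\in B_k(s*y))\,\varphi(s,y,u).
\]
This is \eqref{good} for $s*y$ at $i=|s|$. The cases $i<|s|$ follow because every entry of $B_k(s*y)$ occurs in $B_k(s)$. Finally, $H_k(s*y)\le H_k(s)<k$, and the claim is proved.

By induction over the standard numbers, there is a good $s$ of length $k$. Then $k\le H_k(s)<k$, a contradiction.
\end{proof}

\subsection{The system $\QQ$ and its fragments}
We can now prove the main theorem. For part (d), we need two more known results. The first concerns Troelstra's translation $\sys{ECF}$, which formalises $\Ct$ by representing functionals by their associates.

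\begin{fact}[{\cite[\S\S2.6, 2.9]{Tro}}]\label{ecf}
The system $\EPA+\QFAC^{1,0}$ proves the $\sys{ECF}$ translation of each theorem of $\CC$. With $\DC$ added, it proves the translation of $\BR$. For each term $r$, it proves that $(\forall x^1)(\exists n)(r(x,n)=0)$ is equivalent to its translation.
\end{fact}

The second is Kohlenbach's elimination of weak K\"onig's lemma $\WKL$.

\begin{fact}[{\cite[Ch.~10]{Koh}}]\label{wkl}
If $\EPA+\QFAC^{1,0}+\WKL\vdash(\forall x^1)(\exists n)(r(x,n)=0)$ for a term $r$, then a term $\nu$ can be extracted with $\EPA\vdash(\forall x)(r(x,\nu(x))=0)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\sys{E}$ and $\neg(\exists^2)$ hold in $\Ct$, the system $\QQ$ coincides with $\PP[\Gamma]+\neg(\exists^2)^{\st}$ for $\Gamma=\Th(\Ct)$.

(a) Both $\HBU$ and $\FB$ hold in $\Ct$, the latter by Fact~\ref{model} and Lemma~\ref{fb}. Hence $\QQ$ proves $\STP$ and $\DCE$, by Lemma~\ref{stp} and Theorem~\ref{dc}. If $\Phi(s,y)$ depends only on $|s|$ and $y$, then $\DCE$ becomes external countable choice for standard objects. This gives $\sys{S}^0$ directly, and $\SAT^0$ by \cite[\S5]{BBS2}.

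(b) By Section~\ref{ct}, $\CC+\Th(\Ct)$ proves $(\forall x^1)(\exists n)(r(x,n)=0)$ if and only if $r$ is total. Now apply Theorem~\ref{extract}.

(c) View an internal theorem $\varphi$ of $\QQ+\Delta$ as a normal form with dummy variables. Apply (b) and substitute the zero function for $x$. We get a term $r$ such that $\EPA+\Delta\vdash r(n)=0\to\varphi$, and $r(n_0)=0$ is true for some numeral $n_0$. True closed equations of type $0$ are provable, so $\EPA+\Delta\vdash\varphi$.

(d) By Lemma~\ref{stp} and Theorem~\ref{extract}, there are $r,t'$ realising \eqref{nf} such that $\CC+\HBU$ proves $(\forall x)(\exists n)(r(x,n)=0)$. The translation of $\HBU$ follows from $\WKL$. Indeed, by $\WKL$, a functional $G$ given by an associate is bounded on Cantor space, say by $k$, and the list of all $\hat s$ with $s$ binary of length $k$ satisfies $\cov(G,\cdot)$. By Fact~\ref{ecf}, the hypothesis of Fact~\ref{wkl} therefore holds. Put $t(x):=t'(x,\nu(x))$.
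\end{proof}

The same argument identifies the searches that are needed for $\DCE$.

\begin{cor}
A normal form with $x$ of type one is provable in $\PP+\EST+\DCE+\Delta$ if and only if it is realised over $\Delta$ by terms $r,t$ such that classical analysis $\EPA+\QFAC+\DC$ proves $(\forall x)(\exists n)(r(x,n)=0)$.
\end{cor}
\begin{proof}
For the forward direction, use Theorem~\ref{dc} and Theorem~\ref{extract} with $\Gamma=\FB$, followed by Lemma~\ref{fb} and Fact~\ref{ecf}. Conversely, $\DC^{\st}$ is a special case of $\DCE$, so Lemma~\ref{rel}(b) gives $(\fst x)(\est n)(r(x,n)=0)$, and hence \eqref{nf}.
\end{proof}

\begin{rem}[Inputs of type two]\label{two}
Let $x$ have type two. By Theorem~\ref{extract} and Section~\ref{ct}, a proof of \eqref{nf} in $\QQ+\Delta$ still yields a search that is correct whenever it halts, and that halts for every continuous $x$. It cannot be made to halt for all $x$ in $\Full$, even for $\PP+\STP$. Indeed, that system proves the normal form $\HBU^{\st}$. A search halting on all $G$ would give a Kleene-computable special fan functional, contradicting \cite{NS}.
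\end{rem}

\begin{rem}[The weak base theory]
Let $\PP_0$ be the primitive recursive version of $\PP$ from \cite{San}, where, as in \cite{BS}, numbers below a standard number are standard. It has term extraction over $\sys{RCA}_0^\omega$ by \cite[Cor.~2.7]{San}. Lemmas~\ref{rel}(a), \ref{test}, and~\ref{stp} go through for $\PP_0$, and the term $d$ uses only recursion at type $0$. So the proof of (c) shows that $\PP_0+\STP+\EST$ is conservative over $\sys{RCA}_0^\omega$ for \emph{all} internal sentences. In \cite[\S4.3.2]{San}, conservation for $\PP_0+\STP$ is obtained for second-order sentences, over a base theory that includes $\WKL$. We now see that $\STP$ does not even imply $\WKL$.
\end{rem}

\section{Main results II: the emergence of Transfer}
In this section, we locate the point where effectiveness ends, and show what can be extracted beyond it.

\subsection{From Standard Part to Transfer}
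Let $e_k(n)$ be $0$ if $n\ge k$, and $1$ otherwise. Let $f^\downarrow(n)$ be $0$ if $(\exists m\le n)(f(m)=0)$, and $1$ otherwise. If $k$ is the least zero of $f$, then $f^\downarrow=e_k$. Hence a failure of $\TR$ yields a nonstandard $N$ for which $e_N$ is standard.

\begin{lem}[$\PP$]\label{jump}
Let $E^2$ be standard, with $E(e_k)=0$ for all standard $k$. Suppose that $K$ is the least number with $E(e_K)\ne0$. Then $K$ is nonstandard, while $e_K$ and $e_{K-1}$ are standard.
\end{lem}
\begin{proof}
The first claim is immediate. Let $g(k)$ be $0$ if $E(e_k)\ne0$, and $1$ otherwise. Then $g$ is standard, and so are $e_K=g^\downarrow$ and $e_{K-1}=\lambda n.e_K(n+1)$.
\end{proof}

In the next theorem, the two implications from right to left are known \cite{SanC}.

\begin{thm}\label{trans}
The system $\PP$ proves $(\exists^2)^{\st}\leftrightarrow\TR\leftrightarrow(\est\mu)\MU(\mu)$.
\end{thm}
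\begin{proof}
Let $E$ witness $(\exists^2)^{\st}$, and suppose that $e_N$ is standard with $N$ nonstandard. Since $e_N$ has no standard zero, $E(e_N)\ne0$. Take $K$ as in Lemma~\ref{jump}. Then $e_{K-1}$ is standard and has no standard zero, so $E(e_{K-1})\ne0$. This contradicts the minimality of $K$, and $\TR$ follows.

Assume $\TR$. By $\HAC$, there is a standard $\nu^2$ that bounds the least zero of every standard $f$ having a zero. In particular, $\nu(e_k)\ge k$ for all standard $k$, and hence for all $k$ by $\TR$. So $\nu(f^\downarrow)$ bounds the least zero of \emph{every} $f$ having a zero. Bounded search gives a standard $\mu$ with $\MU(\mu)$.

Finally, given such a $\mu$, the functional $\lambda f.f(\mu(f))$ witnesses $(\exists^2)^{\st}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The case of $(\exists^2)^{\st}$ is Theorem~\ref{trans}.

Assume $\STP_2$, and suppose that $e_N$ is standard with $N$ nonstandard. We claim that $e_L$ is standard for every $L\le N$. This is clear for standard $L$. For nonstandard $L$, let $Y(f)=0$ hold exactly when $f$ has a zero below $L$, so that $Y(e_k)=0\leftrightarrow k<L$. Let $Z$ be the standard functional provided by $\STP_2$. Then $Z(e_k)=0$ for standard $k$, and $Z(e_N)\ne0$. Take $K$ as in Lemma~\ref{jump} for $Z$. Since $e_K$ and $e_{K-1}$ are standard, we have $Y(e_K)\ne0$ and $Y(e_{K-1})=0$. Hence $K=L$, which proves the claim. By the contraposition of $\sys{I}$, a single standard finite sequence contains the $N+1$ distinct functions $e_0,\dots,e_N$. Its length is standard and exceeds $N$, a contradiction.

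Assume $\SAT^1$, and apply it to the formula
\[
\Phi(f,n):\equiv\st(n)\wedge\big[(\est m)(f(m)=0)\to f(n)=0\big].
\]
We get $F$ with $(\fst f)\Phi(f,Ff)$. In particular $(\fst f)(\est n)(n=Ff)$, so $\HAC$ gives a standard $\nu$ with $Ff\le\nu(f)$ for standard $f$. Searching for a zero of $f$ up to $\nu(f)$ witnesses $(\exists^2)^{\st}$.

Finally, let $U$ extend $\PP+\TR$. By Theorem~\ref{trans}, $U$ proves $(\exists^2)$, which fails in $\Ct$. So $U$ is not conservative. Moreover, $U$ proves
\begin{equation}\label{zero}
(\fst f)(\est n)\big[(\exists m)(f(m)=0)\to f(n)=0\big].
\end{equation}
A realisation of \eqref{zero} over $\Delta=\emptyset$ with $r$ total would give a continuous $b:\N^\N\to\N$ with $b(e_k)\ge k$ for all $k$. This is impossible, as the $e_k$ converge in $\N^\N$.
\end{proof}

\subsection{An exact criterion}
We combine the two main theorems to classify all extensional theories of the standard world. Below, $r$ ranges over terms, and `true' means true in $\Full$.

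\begin{thm}\label{crit}
Let $\Gamma$ be any set of internal sentences.
\begin{enumerate}[\upshape(a)]
\item The system $\PP[\Gamma]$ is conservative over $\EPA$ if and only if every sentence $(\exists n)(r(n)=0)$ provable in $\CC+\Gamma$ is true.
\item The system $\PP[\Gamma]$ is effective if and only if every sentence $(\forall x^1)(\exists n)(r(x,n)=0)$ provable in $\CC+\Gamma$ is true.
\end{enumerate}
\end{thm}
\begin{proof}
Both `if' directions follow from Theorem~\ref{extract}, as in the proof of Theorem~\ref{main}(b) and (c). For the converses, let $R$ be a false sentence of the relevant form that is provable in $\CC+\Gamma$. Then $\EPA+\QFAC+\Gamma$ proves $(\exists^2)\vee R$. By Lemma~\ref{rel}(b) and Theorem~\ref{trans},
\[
\PP[\Gamma]\vdash(\est\mu)\MU(\mu)\vee R^{\st}.
\]
In case (a), $\PP[\Gamma]$ thus proves the internal sentence $(\exists^2)\vee R$, which fails in $\Ct$. In case (b), it proves
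\[
(\fst x,f)(\est n)\big[r(x,n)=0\vee\big((\exists m)(f(m)=0)\to f(n)=0\big)\big].
\]
Fix $x_0\in\N^\N$ with $r(x_0,n)\ne0$ for all $n$. If $\PP[\Gamma]$ were effective, then setting $x=x_0$ in a realisation would give a bound on the least zero of $f$ that is continuous in $f$. We have just seen that there is none.
\end{proof}

\subsection{A classical standard world}
In this section, we study $\PP[\Th(\Full)]$. This system proves $\STP$ and $\TR$, and its standard world satisfies comprehension and choice in all types. A direct use of Fact~\ref{bbs} would produce oracles of arbitrarily high type. We show that one oracle of level two suffices.

Recall that Feferman's operator $\mu_1^{1\to1}$ is specified as follows: if some $g^1$ satisfies $(\forall n)(f(\overline gn)\ne0)$, then $\mu_1(f)$ is such a $g$. The least zero operator $\mu$ is definable from $\mu_1$ by a term. We use Kleene's theorem \cite{Kle} that a relation on $\N^\N$ computable in $\mu$ is $\Delta^1_1$; this covers relations decided by a term applied to $\mu$. The lifting in the following proof is a definable form of Friedman's partial homomorphism \cite{Fri}.

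\begin{thm}\label{classical}
Let $\Delta$ be true in $\Full$. If $\PP[\Th(\Full)]+\Delta$ proves \eqref{nf} with $x$ of type one, then there is a term $t$ such that $\Full\models(\forall x,a)(\exists y\in t(x,\mu_1))\varphi(x,y,a)$ for every $\mu_1$ as above. The operator $\mu_1$ cannot be replaced by $\mu$.
\end{thm}
\begin{proof}
Lemma~\ref{test} gives $\rho,s$ satisfying \eqref{t1} such that $(\forall x)(\exists V)(\rho(x,V)=0)$ holds in $\Full$. We may assume that $V$ has pure type $k\ge1$. For a ternary number function $w$, define maps $\ell_j:0\to j$ and $p_j:j\to0$ by $\ell_0(i)=p_0(i)=i$ and
\begin{align*}
\ell_{j+1}(i)&:=\lambda z.w(j,i,p_j(z)),\\
p_{j+1}(F)&:=\text{the least $i$ with }(\forall m)\big(w(j,i,m)=F(\ell_j(m))\big),\text{ or $0$ if there is none}.
\end{align*}
These are given by terms applied to $w$ and $\mu$. Put $D(w):=\ell_k(0)$. We claim that
\begin{equation}\label{dw}
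\Full\models(\forall x)(\exists w)\big(\rho(x,D(w))=0\big).
\end{equation}

Fix $x$ and $V$ with $\rho(x,V)=0$. Let $W$ be a countable elementary substructure of $\Full$ containing both; it is an extensional $\omega$-model. For $j\le k$, enumerate its objects of type $j$ without repetitions as $b^j_0,b^j_1,\dots$, with $b^0_i=i$ and $b^k_0=V$. Put $w(j,i,m):=b^{j+1}_i(b^j_m)$ for $j<k$. For the logical relation between $\Full$ and $W$, we prove by induction on $j\le k$ that
\[
\ell_j(i)\sim b^j_i\qquad\text{and}\qquad z\sim b^j_i\to p_j(z)=i.
\]
The case $j=0$ is clear. If $z\sim b^j_m$, then $\ell_{j+1}(i)(z)=w(j,i,m)=b^{j+1}_i(b^j_m)$, which gives the first statement for $j+1$. If $F\sim b^{j+1}_i$, then $F(\ell_j(m))=w(j,i,m)$ for all $m$. No other index has this property, because $W$ is extensional, so $p_{j+1}(F)=i$. This completes the induction. Now $D(w)\sim V$ and $x\sim x$. Hence $\rho(x,D(w))$ equals the value of $\rho(x,V)$ in $W$, which is $0$. This proves \eqref{dw}.

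By Kleene's theorem, the relation $\rho(x,D(w))=0$ is $\Sigma^1_1$. So there is a tree, uniformly primitive recursive in $x$, whose paths project onto the solutions $w$. It has a path by \eqref{dw}, and $\mu_1$ selects one. Let $w$ be its projection and put $t(x,\mu_1):=s(x,D(w))$.

For the last claim, take a primitive recursive tree $T$ that has a path but no hyperarithmetical path (Kleene; see \cite{Sac}). The sentence $(\exists g)(\forall n)(\overline gn\in T)$ belongs to $\Th(\Full)$. Its relativisation and $\TR$ give the normal form $(\est g)(\forall n)(\overline gn\in T)$. A term applied to $\mu$ lists only hyperarithmetical functions.
\end{proof}

\section{The bigger picture}
In this section, we return to the view from which we started.

First of all, taking standard parts of reals, or of arbitrary external sets of numbers, does not destroy the computational content of a normal form with type one input. The template $\mathfrak{CI}$ of \cite{San} may therefore be run on such proofs in $\QQ$, with Theorem~\ref{extract} as its extraction step. Standard Part for sets of functions does destroy this content, because it contains a fragment of Transfer.

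Secondly, Theorem~\ref{main}(c) is compatible with the result of \cite{BBS2} that $\PP+\SAT^0$ has the strength of second-order arithmetic. That strength resides in the standard numbers, and without Transfer it does not pass to internal sentences. It reappears in our conservation proof, which uses the termination of a search that $\EPA$ can verify only instance by instance.

Finally, we leave two questions open. Does $\PP$ with $\sys{S}^\sigma$ for all $\sigma$ prove Transfer for $\Pi^1_1$-formulas? And which of the principles in Theorem~\ref{main}(a) can be added to the constructive system $\sys{H}$ of \cite{BBS} while keeping an intuitionistic verification of the extracted terms?

\end{document}
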